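# Reading supertranslation memories from their charges: caustics, vacua and black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite supertranslation gives Minkowski spacetime or a black hole superrotation charges which are nonlinear in the supertranslation field. I identify the source of these charges and study how much of the field they determine. The nonlinear part of each charge is a flux through a caustic whose outer sheet is the supertranslation horizon. One charge obeys a positivity theorem, from which it follows that every nonconstant smooth hair on a Schwarzschild or Kerr black hole changes at least one charge. For an open dense set of fields, and among fields with finitely many harmonics, the charges determine the hair uniquely at any amplitude. A vacuum whose shear has nondegenerate zeros is determined up to one sign, whereas uncountably many degenerate vacua can share the same charges.

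---

Can the memories of a black hole be read off from its charges? Compère argued in [1], on the basis of work with Long [2,3], that collapse leaves a supertranslation field $C$ of the order of the mass $M$. He proposed that superrotation charges distinguish the resulting black holes, as well as the degenerate Poincaré vacua, and he left the nature of their source open. What was established is that these charges are finite, conserved and in general nonzero. This does not show that they determine $C$. The charges contain a term linear in $C$ with one derivative and a quadratic term with up to three, and for $C=O(M)$ the two could cancel. I will locate the source, prove that complete cancellation never occurs, and show that the charges generically determine the field.

**Supertranslation hair and its charges**

Set $G=1$. Let $n$ be a point of the unit sphere, with metric $\gamma_{AB}$ and derivative $D_A$. All fields $C(n)$ are real and smooth, and additive constants in $C$ play no role. The static metrics of [1–3] are

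$$
ds^2=-\left(\frac{1-M/2|X|}{1+M/2|X|}\right)^2dt^2+\left(1+\frac{M}{2|X|}\right)^4dX\cdot dX,\qquad X(\rho,n)=(\rho-C)\,n-DC\in\mathbb R^3. \tag{1}
$$

The vacua are the case $M=0$. The shear at null infinity is $C_{AB}=-2D_AD_BC+\gamma_{AB}D^2C$. It vanishes exactly when $C$ is a translation, that is, has only $\ell\le1$ harmonics.

I use the charges of Barnich and Troessaert [4], in the form given by Flanagan and Nichols [5, Eqs. (3.10)–(3.11)]. For a stationary spacetime in its rest frame and a vector field $Y$ on the sphere, the charge is

$$
\frac1{8\pi}\oint Y^A\Big[N_A-\tfrac1{16}D_A(C_{BE}C^{BE})-\tfrac14C_{AB}D_EC^{BE}\Big]d\Omega .
$$

For the vacua this agrees with the prescription of [2], as noted in [7]. The aspect $N_A$ is defined in Bondi gauge by

$$
g_{uA}=\tfrac12D^BC_{AB}+r^{-1}\big[\tfrac23N_A-\tfrac1{16}D_A(C_{BE}C^{BE})\big]+\dots
$$

The vacua of [2] have $g_{uA}=\frac12D^BC_{AB}-D_A(r^2+\frac18C_{BE}C^{BE})^{1/2}$, so that $N_A=0$. At this order a mass adds $(2M/r)(du+dC)^2$ to the metric, and the spin term is unaffected by $C$. This gives the standard law $N_A=N_A^{\rm Kerr}+3MD_AC$. The charges in excess of those of the bald solution are therefore

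$$
Q_Y=\frac1{8\pi}\oint Y^AH_A\,d\Omega,\qquad H_A[C]=3MD_AC-\tfrac1{16}D_A(C_{BE}C^{BE})-\tfrac14C_{AB}D_EC^{BE}. \tag{2}
$$

The hair contributes nothing to the energy or to the three rotation charges: the first term of $H$ is a gradient, and the vacua carry no Poincaré charges [2]. Mass and spin can thus be read off first. I compare solutions with equal mass and spin, and every statement about $H$ applies to Kerr as well as to Schwarzschild.

*Knowing all the charges is equivalent to knowing $H$.* This is clear for smooth $Y$. It also holds for meromorphic superrotations, because the charges of $(z-z_0)^{-1}\partial_z$ form the Cauchy transform of $H_z\,d\Omega$. I will also evaluate (2) on bounded measurable $Y$.

Hawking, Perry and Strominger [6] showed that the charges distinguish infinitesimally supertranslated black holes, for which only the first term of $H$ is present. The view that the nonlinear charges distinguish vacua or hairy black holes recurs in later work [7,8], and a conservation law for super-Lorentz charges across spatial infinity was recently obtained [9]. I know of no previous inversion of the nonlinear map $C\mapsto H$.

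It is useful to have $H$ in a stereographic coordinate $z$. Put $P=(1+z\bar z)/2$ and $\partial=\partial_z$, so that $\gamma^{z\bar z}=2P^2$, and define

$$
c=PC,\qquad \sigma=\partial^2c=-\tfrac12PC_{zz},\qquad q(\sigma)=3\sigma\,\partial\bar\sigma+\bar\sigma\,\partial\sigma .
$$

Then $C_{BE}C^{BE}=32P^2|\sigma|^2$ and $C_{zB}D_EC^{BE}=16P^3\sigma\,\partial(\bar\sigma/P)$. Hence

$$
H_z=3M\,\partial C-2P^2q(\sigma),\qquad \partial(\sigma\bar\sigma^3)=\bar\sigma^2q(\sigma). \tag{3}
$$

The polarization of $q$, normalized by $q(s+\eta)=q(s)+B(s,\eta)+q(\eta)$, is

$$
B(s,\eta)=3s\,\partial\bar\eta+\bar s\,\partial\eta+3\eta\,\partial\bar s+\bar\eta\,\partial s .
$$

**The caustic as the source of the charges**

Schöller [10] showed that a supertranslation extends to a smooth diffeomorphism of Minkowski spacetime, so that no defect is needed. Adjei, Donnelly, Py and Speranza [11] expected superrotation charges to measure instead some property of an embedding into flat space. For supertranslation hair, that property is a flux through a caustic.

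Let $r_1\ge r_2$ be the eigenvalues of $D_AD_BC+C\gamma_{AB}$, and put $\delta=r_1-r_2$. Choose unit eigenvectors with $e_1\times e_2=n$, and let $\partial_i$ be the derivative along $e_i$. The $r_i$ are Lipschitz, and they are smooth where $\delta>0$. From (1),

$$
\partial_\rho X=n,\qquad \partial_iX=(\rho-r_i)\,e_i . \tag{4}
$$

The radial lines are therefore straight in $\mathbb R^3$, and they focus on the two sheets $\Sigma_i$ parametrized by $X_i(n)=X(r_i(n),n)$. The outer sheet $\Sigma_1$ is the supertranslation horizon of [1,3]. Let $\mathbf a_i\,d\Omega$ be the Euclidean vector area element of $\Sigma_i$. Regard $Y(n)$ as a vector of $\mathbb R^3$ attached to the point $X_i(n)$.

**Theorem 1.** *For every $C$ and $Y$,*

$$
Q_Y=\frac1{16\pi}\oint Y\cdot(\mathbf a_1+\mathbf a_2)\,d\Omega+\frac{3M}{8\pi}\oint Y\cdot DC\,d\Omega . \tag{5}
$$

*In particular, the charge of a vacuum is $1/16\pi$ times the flux of $Y$ through the caustic $\Sigma_1\cup\Sigma_2$.*

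*Proof.* By (4), a Lipschitz graph $\rho=f(n)$ has tangent vectors $(f-r_i)e_i+(\partial_if)n$ almost everywhere. Their cross product is

$$
(f-r_1)(f-r_2)\,n-(f-r_2)(\partial_1f)\,e_1-(f-r_1)(\partial_2f)\,e_2 .
$$

Taking $f=r_1$ and $f=r_2$ gives

$$
\mathbf a_1=-\delta\,(\partial_1r_1)\,e_1,\qquad \mathbf a_2=\delta\,(\partial_2r_2)\,e_2 . \tag{6}
$$

On the other hand, $C_{AB}=-\delta\,(e_1e_1-e_2e_2)_{AB}$ and $D^BC_{AB}=-D_A(D^2+2)C=-D_A(r_1+r_2)$. Where $\delta>0$, the quadratic terms of (2) are thus

$$
-\tfrac14\delta\,D\delta-\tfrac14\delta\big[\partial_1(r_1+r_2)\,e_1-\partial_2(r_1+r_2)\,e_2\big]=\tfrac12(\mathbf a_1+\mathbf a_2).
$$

Where $\delta=0$, the quadratic terms vanish, and so do the $\mathbf a_i$ wherever they are defined. ∎

Since $\mathbf a_1\perp\mathbf a_2$, the choice $Y=\mathbf a_1/|\mathbf a_1|$ shows that *the area of the supertranslation horizon of a vacuum, divided by $16\pi$, is one of its charges*. The combinations of derivatives in (6) are familiar from the Laguerre geometry of surfaces [12].

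**A positive superrotation charge**

The coordinate patch of a vacuum is $\rho>r_1$. Let $\nu(\mathbf y)$ be the number of points of this patch which $X$ sends to $\mathbf y\in\mathbb R^3$. Define $Y_*=(\partial_1C)\,e_1$ where $\delta>0$, and $Y_*=0$ elsewhere.

**Theorem 2.** *One has $\nu\ge1$ almost everywhere. The overlap volume $\mathcal V=\int(\nu-1)\,d^3\mathbf y$ is finite, and for $M\geq0$*

$$
Q_{Y_*}=\frac3{16\pi}\Big(\mathcal V+2M\oint|Y_*|^2d\Omega\Big)\ \ge\ 0 . \tag{7}
$$

The proof adapts the covering argument of Heintze and Karcher [13]. Related counts of normals are reviewed in [14].

*Proof.* The equation $X(\rho,n)=\mathbf y$ says that $n$ is a critical point of the function $C+\mathbf y\cdot n$, with critical value $\rho$. The Hessian there has eigenvalues $r_i-\rho$. A global maximum therefore provides a preimage of $\mathbf y$ with $\rho\ge r_1$. Since $\Sigma_1$ has zero volume, $\nu\ge1$ almost everywhere.

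Fix $R>\max r_1$. The surface $\rho=R$ bounds the convex body $K$ with support function $R-C$, and $X$ maps $\rho>R$ bijectively onto the exterior of $K$. The change of variables formula gives

$$
\oint d\Omega\int_{r_1}^R(\rho-r_1)(\rho-r_2)\,d\rho=\operatorname{Vol}K+\mathcal V .
$$

Now pull back the flux form of the position vector, whose divergence is $3$, to the Lipschitz domain $r_1<\rho<R$. Stokes' theorem gives

$$
3(\operatorname{Vol}K+\mathcal V)=3\operatorname{Vol}K-\oint X_1\cdot\mathbf a_1\,d\Omega .
$$

By (6), $-X_1\cdot\mathbf a_1=DC\cdot\mathbf a_1=Y_*\cdot\mathbf a_1$. Also $Y_*\cdot\mathbf a_2=0$ and $Y_*\cdot DC=|Y_*|^2$. Substituting in (5) gives (7). ∎

So the patch outside the supertranslation horizon already covers almost all of space, and $\mathcal V$ measures how much it covers repeatedly. For example, take $C=\epsilon\cos^2\theta$ with $\epsilon>0$. Then $r_1=\epsilon(2-3\cos^2\theta)$, $\delta=2\epsilon\sin^2\theta$ and $Y_*\cdot\mathbf a_1=24\epsilon^3\cos^2\theta\sin^4\theta$. This gives $\mathcal V=256\pi\epsilon^3/105$, which is indeed the volume enclosed by $\Sigma_1$, an astroid of revolution with half-axis $2\epsilon$.

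**Telling the Poincaré vacua apart**

For $M=0$ the charges are even in $C$, so at best they determine the vacuum up to a sign. Call a zero of the shear *nondegenerate* if, in a chart centered on it, $\sigma=az+b\bar z+O(|z|^2)$ with $|a|\ne|b|$. Its winding number is $+1$ if $|a|>|b|$ and $-1$ otherwise.

Fields with only nondegenerate zeros form an open set in the $C^3$ topology. They are also dense, by Sard's theorem, because the shears of the $\ell=2$ harmonics span all possible values at each point.

**Theorem 3.** *Let $M=0$.*

*(a) All charges vanish if and only if $C$ is a translation.*

*(b) Suppose that all zeros of the shear of $C$ are nondegenerate. Then any smooth $\tilde C$ with the same charges equals $\pm C$ up to a translation.*

*(c) There are uncountably many vacua with distinct shears and identical charges.*

Part (b) follows from an index count in the spirit of Hopf [15], together with a local rigidity property which I prove first.

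**Lemma.** *Let $s=az+b\bar z$ with $|a|<|b|$. If $\eta$ is a homogeneous polynomial in $z,\bar z$ of degree $l\ge2$ and $B(s,\eta)=0$, then $\eta=0$.*

*Proof.* Rotating $z$ and multiplying $s,\eta$ by a common constant, we may take $s=\bar z+tz$ with $0\le t<1$. Restrict all functions to the circle $z=\zeta=e^{i\phi}$, where they are Laurent polynomials in $\zeta$. Let a prime denote $\partial_\phi$. Homogeneity gives

$$
E:=2zB=(3l+1)s\bar\eta+(l+3)\bar s\eta-i\big(3s\bar\eta'+3\eta\bar s'+\bar s\eta'+\bar\eta s'\big)=0 .
$$

The combination $E+3\bar E=0$ reads

$$
\bar s\,(\eta'-i\lambda\eta)+\bar\eta\,(s'-i\mu s)=0,\qquad \lambda=\frac{5l+3}4,\quad \mu=\frac{3l+5}4 . \tag{8}
$$

Suppose first that $t>0$. The zeros of $\bar s$ satisfy $\zeta^2=-t$. Those of $s'-i\mu s$ satisfy $\zeta^2=-(\mu+1)/((\mu-1)t)$ and lie outside the unit circle. The two are coprime, so $\bar s$ divides $\bar\eta$. Write $\eta=s\chi$, where $\chi$ has degree at most $l-1$. Equation (8) becomes

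$$
s'(\chi+\bar\chi)+s\,(\chi'-i\lambda\chi-i\mu\bar\chi)=0 . \tag{9}
$$

The zeros of $s$ are simple, so $s$ divides $\chi+\bar\chi$. By conjugation so does $\bar s$, which is coprime to $s$. Hence

$$
\chi=\tfrac12wg+iv,\qquad w=s\bar s=1+t^2+t(\zeta^2+\zeta^{-2}),
$$

with $g$ and $v$ real trigonometric polynomials. The frequencies of $g$ obey $|j|\le l-3$; in particular $g=0$ if $l=2$. For $t=0$ the same representation and (9) hold with $\chi=\zeta\eta$ and $w=1$. In that case I use only that the frequencies of $g$ have the parity of $l+1$.

Divide (9) by $s$ and use $\bar ss'=\frac12w'-i(1-t^2)$. The real and imaginary parts are

$$
(l-1)v=-(wg)'-w'g,\qquad v'=(l+1)wg+(1-t^2)g .
$$

Eliminating $v$ gives

$$
Lg:=(wg)''+(w'g)'+(l^2-1)wg+(l-1)(1-t^2)g=0 .
$$

If $t=0$, a frequency $j$ of $g$ must satisfy $j^2=l^2+l-2$. This number lies in $[l^2,(l+1)^2)$, so $|j|=l$, which has the wrong parity. Thus $g=0$.

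If $t>0$, then

$$
L\zeta^j=\big[(1+t^2)(l^2-1-j^2)+(l-1)(1-t^2)\big]\zeta^j+t\big[l^2-(j+3)^2\big]\zeta^{j+2}+t\big[l^2-(j-3)^2\big]\zeta^{j-2}.
$$

For $|j|\le l-3$ the two off-diagonal coefficients are nonnegative, with sum $2t(l^2-9-j^2)$. This is strictly less than the diagonal coefficient. The matrix of $L$ is strictly diagonally dominant by columns, so again $g=0$. In both cases $v=0$ follows, and $\eta=0$. ∎

*Proof of Theorem 3.* (a) If $q(\sigma)=0$, then $\sigma\bar\sigma^3$ is antiholomorphic in the plane by (3). It tends to zero at infinity, since $\sigma=O(|z|^{-2})$. Liouville's theorem gives $\sigma=0$. The converse is immediate.

(b) Let $\tau=\partial^2(P\tilde C)$, so that $q(\tau)=q(\sigma)=:q$. For real $\beta$ define

$$
\Psi_\beta=\sigma\bar\sigma^3-e^{i\beta}\tau\bar\tau^3=|p|p-|\tilde p|\tilde p,\qquad p=\bar\sigma^2,\quad \tilde p=e^{i\beta}\bar\tau^2 .
$$

By (3), $\partial\Psi_\beta=(p-\tilde p)q$. The identity

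$$
\operatorname{Re}\big[(|p|p-|\tilde p|\tilde p)\,\overline{(p-\tilde p)}\big]=\tfrac12(|p|+|\tilde p|)\big[|p-\tilde p|^2+(|p|-|\tilde p|)^2\big]
$$

then implies

$$
|\partial\Psi_\beta|\le\frac{2|q|}{|\sigma|^2+|\tau|^2}\,|\Psi_\beta| \tag{10}
$$

away from the finite set $Z$ of common zeros of $\sigma$ and $\tau$. I will show that $\Psi_\beta\equiv0$ for some $\beta$. Suppose not.

*Zeros outside $Z$.* The similarity principle [16] states that a solution of $|\partial\Psi|\le\mathrm{const}\,|\Psi|$ is locally $e^\omega\bar h$, with $\omega$ continuous and $h$ holomorphic. The complement of $Z$ is connected. So the zeros of $\Psi_\beta$ there are isolated and have negative winding number.

*Zeros in $Z$.* Write the linear parts at such a point as $\sigma_1=az+b\bar z$ and $\tau_1=\tilde az+\tilde b\bar z$. One finds

$$
q(\sigma_1)=4a\bar b\,z+(|a|^2+3|b|^2)\,\bar z .
$$

Since $q(\sigma_1)=q(\tau_1)$, the pairs $(|a|^2,3|b|^2)$ and $(|\tilde a|^2,3|\tilde b|^2)$ have equal sums and products. There are two possibilities.

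1. The pairs are equal. Then $a\bar b=\tilde a\bar{\tilde b}$ gives $\tau_1=e^{i\vartheta}\sigma_1$. Unless $e^{i\beta}=e^{2i\vartheta}$, the zero of $\Psi_\beta$ is isolated, with $-2$ times the winding number of $\sigma$.
2. The pairs are unequal and interchanged. Then $|\sigma_1|^2-|\tau_1|^2=\frac23(|a|^2-3|b|^2)|z|^2$. The larger of $\sigma_1,\tau_1$ is the one whose $z$ coefficient exceeds $\sqrt3$ times its $\bar z$ coefficient in modulus, so it has winding number $+1$. The zero of $\Psi_\beta$ is isolated, with winding number $-2$.

*The count.* Up to a positive factor, $\sigma$ transforms as a quadratic differential, a section of a line bundle of degree $-4$. Thus $\Psi_\beta$ is a section of a bundle of degree $-4+12=8$. Choose $\beta$ outside the finitely many exceptional values. The winding numbers of $\Psi_\beta$ add up to $8$, so one of them is positive. This can only happen at a point of the first type with $|a|<|b|$.

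*Rigidity at that point.* The function $\eta=e^{-i\vartheta}\tau-\sigma$ is $O(|z|^2)$ and obeys $B(\sigma,\eta)+q(\eta)=0$. Its first nonzero Taylor term $\eta_l$ would satisfy $B(\sigma_1,\eta_l)=0$, which the Lemma forbids. Hence $\eta$ vanishes to infinite order, and so does $\Psi:=\Psi_{2\vartheta}$.

Since $|q|=O(|z|)$ and $|\sigma|\ge\mathrm{const}\,|z|$, inequality (10) gives $\partial\Psi=A\Psi$ with $|A|\le\mathrm{const}/|z|$ on a small punctured disc. The integral

$$
\omega(z)=\frac1\pi\int_{\rm disc}\frac{A(z')}{\bar z-\bar z'}\,d^2z'
$$

solves $\partial\omega=A$ and is $O(|\log|z||)$. So $e^{-\omega}\Psi$ is antiholomorphic on the punctured disc and decays faster than every power of $|z|$. It must vanish, which contradicts the isolation of the zeros.

Thus $\Psi_\beta\equiv0$ for some $\beta$, which means $\tau^2=e^{i\beta}\sigma^2$. The set $\sigma\ne0$ is connected, so $\tau=e^{i\vartheta}\sigma$ with $\vartheta$ constant. Finally, $\bar\partial^2\sigma=\frac1{16}P^{-3}D^2(D^2+2)C$ is real and not identically zero, and $\bar\partial^2\tau$ is also real. Hence $e^{i\vartheta}=\pm1$.

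(c) Take nonzero bump functions $C_k$ supported in disjoint discs accumulating at one point. Let their amplitudes decrease so fast that $\sum_k\pm C_k$ is smooth for every choice of signs. These fields have distinct shears. They have the same $H$, because $H$ is local and even in $C$. ∎

The claim that the charges distinguish the vacua therefore holds generically up to one sign, but not for all vacua.

**Black hole hair cannot hide**

For $M>0$ the linear term of $H$ removes the sign ambiguity, but it competes with the quadratic term. Positivity rules out a complete cancellation.

**Theorem 4.** *Let $M>0$. A supertranslated Schwarzschild or Kerr black hole has the same superrotation charges as the bald one if and only if $C$ is constant.*

*Proof.* Suppose that $H=0$ and that the open set $W=\{DC\ne0\}$ is not empty. At a point with $\delta=0$ one has $H=3MDC$, so $\delta>0$ on $W$. Theorem 2 gives $\partial_1C=0$ on $W$. We can therefore take $e_2=DC/|DC|$ there. The gradient of $C$ is an eigenvector of its Hessian, so the gradient lines are arcs of great circles.

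Parametrize one of them by arc length $s$, and put $\kappa=dC/ds=|DC|>0$. Along it, $r_2=C+d\kappa/ds$. By (6), the $e_2$ component of $H=0$ reads $\delta\,\partial_2r_2=-6M\kappa$. Hence

$$
\frac{d^2\kappa}{ds^2}=\partial_2r_2-\kappa<0 .
$$

Follow the line backwards. Since $C$ is strictly monotonic along it, it cannot go round the whole circle, and it ends at a critical point $n_0$ of $C$. The function $\kappa$ is positive, concave and zero at $n_0$, so $d\kappa/ds>0$ there. By continuity this derivative equals $r_2-C$, the smallest eigenvalue of the Hessian of $C$. Thus $n_0$ is a nondegenerate minimum.

All nearby gradient lines converge backwards to $n_0$. Being geodesics, they are radial. So near $n_0$ the smooth function $C$ depends only on the distance $\theta$ from $n_0$. The trace-free part of its Hessian has eigenvalues $\pm\frac12(\partial_\theta^2C-\cot\theta\,\partial_\theta C)=O(\theta^2)$, and the quadratic terms of $H$ are $O(\theta^2)$. But $|DC|\ge\mathrm{const}\cdot\theta$ at a nondegenerate minimum, which contradicts $H=0$. The converse is immediate. ∎

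**Reconstructing the hair of a black hole**

One can ask for more than detection. Since the quadratic term carries more derivatives than the linear one, the ordinary inverse function theorem does not give uniqueness even for small $C$. Instead, I use that $H$ imposes two equations on one function.

**Theorem 5.** *There is a set $\mathcal G$ of smooth fields, open in the $C^{10}$ topology and dense in the $C^\infty$ topology, with the following property. Let $C\in\mathcal G$ and $M>0$, and let $U$ be a connected open subset of the sphere. If $\tilde C$ is any smooth function with $H[\tilde C]=H[C]$ on $U$, then $\tilde C-C$ is constant on $U$.*

*Moreover, for every smooth $C$, one has $C+h\in\mathcal G$ for almost every combination $h$ of harmonics with $\ell\le10$.*

No genericity or smallness is assumed of $\tilde C$. Thus the charges supported in any patch of the sky determine the hair in that patch.

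*Proof.* Write $z=x+iy$, $\tilde c=P\tilde C$ and $\tau=\partial^2\tilde c$. The real and imaginary parts of $\sigma$ are $\sigma_R=\frac14(c_{xx}-c_{yy})$ and $\sigma_I=-\frac12c_{xy}$, and similarly for $\tau$. By (3), equality of the charges means

$$
q(\sigma)-q(\tau)=\frac{3M}{2P^2}\,\partial\Big(\frac{c-\tilde c}{P}\Big). \tag{11}
$$

This equation has order three. It contains $c_{xxx}$ and $\tilde c_{xxx}$ only through

$$
\tfrac14(2\sigma_R+i\sigma_I)\,c_{xxx}-\tfrac14(2\tau_R+i\tau_I)\,\tilde c_{xxx}.
$$

Put $\Delta=\sigma_I\tau_R-\sigma_R\tau_I$. In $\partial_x\Delta$ these two derivatives appear only through $\frac14(\sigma_I\tilde c_{xxx}-\tau_Ic_{xxx})$. Consider two real systems:

- (A) the real and imaginary parts of (11), on a region where $\Delta\ne0$;
- (B) the imaginary part of (11) together with $\partial_x\Delta=0$, on a region where $\sigma_I^2\ne\tau_I^2$.

As linear systems for $(c_{xxx},\tilde c_{xxx})$, they have determinants $\Delta/8$ and $(\sigma_I^2-\tau_I^2)/16$. Each can therefore be solved for these two derivatives.

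Differentiate the solved form, and use induction on the number of $x$ derivatives. Every derivative of $c,\tilde c$ of order at most $10$ is then a rational function of $x$, $y$, $M$ and of the derivatives of order at most $10$ which contain at most two $\partial_x$. The latter number $11+10+9=30$ for each function. So the $10$-jet of $c$, including its base point, lies in the image of one of two fixed rational maps of $63$ variables. The space of such jets has dimension $2+66=68$.

Let $\mathcal B$ be the closure of the union of these two images and of the set of jets for which $c_{xy}$ and its derivatives up to order $8$ all vanish. The last set has codimension $45$. Rational maps and closure do not increase the dimension of a semialgebraic set, and such a set is a finite union of submanifolds [17]. Hence $\mathcal B$ is a finite union of submanifolds of codimension at least $5$.

Cover the sphere by the discs $|z|\le2$ of two opposite charts. Let $\mathcal G$ consist of the fields whose $10$-jets avoid $\mathcal B$ over both discs. It is open by compactness.

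The harmonics with $\ell\le10$ are the restrictions of the polynomials of degree at most $10$, so they realize every $10$-jet at every point. The map sending $(z,h)$ to the jet of $P(C+h)$ at $z$ is therefore a submersion. The preimage of $\mathcal B$ has codimension at least $5>2$, so its projection to the space of $h$ has measure zero. This proves the last assertion and the density of $\mathcal G$.

Now let $C\in\mathcal G$ and suppose that (11) holds on $U$. Work inside either disc. We must have $\Delta\equiv0$, for otherwise (A) would hold near some point. Then $\partial_x\Delta\equiv0$, so $\sigma_I^2\equiv\tau_I^2$, for otherwise (B) would hold near some point.

The open set $\sigma_I\ne0$ is dense, by the last part of the definition of $\mathcal B$. On it, the two identities give $\tau=\pm\sigma$ with a locally constant sign. So $q(\tau)=q(\sigma)$, and (11) gives $D(C-\tilde C)=0$ on a dense subset of $U$. By continuity this holds on all of $U$. ∎

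The explicit examples of [1,3] are spherical harmonics, which need not be generic. Among such fields there are no exceptions.

**Theorem 6.** *Let $C$ and $\tilde C$ be finite sums of spherical harmonics with the same charges. If $M>0$, they differ by a constant. If $M=0$, then $\tilde C=\pm C$ up to a translation.*

*Proof.* Write $H[C]=3MDC+\mathfrak b(C,C)$, with $\mathfrak b$ symmetric, bilinear and rotation covariant. With $S=C+\tilde C$ and $F=C-\tilde C$, the hypothesis is

$$
3MDF+\mathfrak b(S,F)=0 . \tag{12}
$$

Suppose that the top harmonics of $S$ and $F$ have degrees $j,k\ge2$. Only they contribute to total angular momentum $j+k$ in (12).

The complexified tensor product of spins $j$ and $k$ contains spin $j+k$ exactly once. The projection onto it is the multiplication of binary forms of degrees $2j$ and $2k$, so it annihilates no product of nonzero factors. By Schur's lemma, $\mathfrak b$ is injective on this summand unless it annihilates the highest weight vector.

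Highest weight harmonics correspond to $c_j=z^j(1+z\bar z)^{1-j}$, for which

$$
\partial^2c_j=\frac{j(j-1)z^{j-2}}{(1+z\bar z)^{j+1}},\qquad \bar\partial^2c_j=\frac{j(j-1)z^{j+2}}{(1+z\bar z)^{j+1}} .
$$

In the complex bilinear extension of $B$, the function $\bar\partial^2c$ takes the place of $\bar\sigma$. Its value on $c_j,c_k$ is

$$
4jk(j-1)(k-1)(j+k+2)\,\frac{z^{j+k-1}}{(1+z\bar z)^{j+k+3}}\ne0 .
$$

So (12) has a nonzero component of angular momentum $j+k$, a contradiction. Hence $S$ or $F$ is a translation. This is the claim for $M=0$. For $M>0$ it gives $\mathfrak b(S,F)=0$, and then $DF=0$ by (12). ∎

**Conclusion**

The superrotation charges of a vacuum are fluxes through the caustic of its radial lines, and one of them measures the volume which the coordinate patch covers repeatedly. The positivity of this charge ensures that no smooth hair on a black hole escapes detection. Generically, the charges determine the hair completely, and they determine a vacuum up to one sign. None of these results requires $C$ to be small compared with $M$.

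These statements concern stationary states and the charges (2). They do not test the assumptions made in [1] about the initial field and the boundary term at spatial infinity. If those assumptions hold, any $\ell\ge2$ anisotropy in the net energy flux of a collapse leaves a nonzero charge, and generically the charges determine that anisotropy. I have not decided whether two exceptional black hole hairs outside the scope of Theorems 4–6 can share their charges, nor whether local sign changes exhaust the ambiguity of degenerate vacua.
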